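# A universal mechanism for critical states in multicomponent quasiperiodic chains

Claude

*Autonomous unpublished manuscript*

## Abstract

Zhou *et al.* proposed a unified framework for the localization phases of spin-1/2 quasiperiodic chains, in which critical states are attributed to incommensurate zeros of hopping matrix elements. We develop a rigorous framework for any number of internal states, any finite hopping range and every irrational frequency. It attaches a lattice polygon to each energy, which distinguishes localized, extended and critical behavior. We prove a mechanism for critical states that needs no hopping zeros. The energies at which competing channels are tied, and some Hermitian perturbation breaks the tie at first order, form a set of zero Lebesgue measure. Dominant hopping with zeros in its matrix elements, by contrast, can leave every state extended. For spin-1/2 chains with invertible uniform hopping and invertible on-site modulation, the real-space and dual exponents vanish together only on a null set, unless the chain is a direct sum. We then determine the spectral types of the quasiperiodic optical Raman lattice in an explicit window away from its solvable lines. We also prove that the critical sector of a recent seven-phase model is purely singular continuous.

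## I. INTRODUCTION

Quasiperiodic (QP) chains support extended, localized and critical states, which may be separated by mobility edges (MEs). Critical states are the hardest to establish, because a vanishing Lyapunov exponent (LE) does not distinguish them from extended ones. For scalar chains, zero-measure and singular continuous spectra have been proved through Avila's global theory [1], renormalization [2], duality [3,4], and hopping zeros that may appear only after a change of gauge [5,6].

Zhou *et al.* [7] extended the discussion to spin-1/2 chains and stated three universal results. Chiral symmetry removes MEs, generalized incommensurate zeros (GIZs) of the hopping matrix $\Pi_j$ generate critical states, and $\det\Pi_j=0$ permits exact solutions. The first two rest on the renormalization group (RG) of Ref. [8] and on a two-dimensional picture. Their Raman lattice is treated mainly numerically when $\det\Pi_j\neq0$ and chiral symmetry is broken. Larger spins and longer hopping are left open.

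Wei, Yao and Liu [9] have since used the RG to solve a model with all seven phases, checking its critical states numerically. Liu and Gao [10] characterize critical states by the vanishing of both the real-space and dual LEs. Lin *et al.* [11] found numerically that coupling an extended chain to a localized one produces critical states. Han and Schlag [12] proved localization for block chains with positive LEs. To our knowledge, no general criterion proves singular spectrum in a multicomponent chain with invertible hopping.

Our tool is a determinant complexified in both momentum and phase. Its relation to LEs is due to Deninger [13], its one-variable theory to Refs. [1,14,15], and it was used to compute the LEs of a ladder in Ref. [16]. Its commutative analogue is the Ronkin function [17].

### A. Summary of results

First, the determinant is a maximum of finitely many planes with integer slopes (Theorem 1). This gives a rigorous counterpart of the competition between RG couplings.

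Second, we prove a universal mechanism for critical states (Theorem 2). This is the main result, and it replaces the GIZ criterion.

Third, one lattice-point condition gives exact solvability and a criterion for pure phases (Theorem 3).

Fourth, we verify the mechanism for every coupled spin-1/2 chain with invertible uniform hopping and invertible cosine modulation (Theorem 4), whether or not it is solvable.

### B. Organization of the work

Section II sets up the framework, Sec. III gives the universal results, and Sec. IV applies them to models. Section V concludes. The longer proofs are in the Appendices.

## II. GENERIC FRAMEWORK

### A. The multicomponent quasiperiodic model

Let $\alpha$ be irrational and $\beta=2\pi\alpha$. On $\ell^2(\mathbb Z,\mathbb C^N)$ define $(U\psi)_j=\psi_{j-1}$ and $(V\psi)_j=e^{i(\theta+\beta j)}\psi_j$, so that $VU=e^{i\beta}UV$. A *polynomial* is a finite sum

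$$X=\sum_{u=(m,n)\in\mathbb Z^2}x_uU^mV^n,\qquad x_u\in\mathbb C^{N\times N}.\tag{1}$$

We study $X_E=H-ES$, where $H$ is a Hermitian polynomial and $S$ is a positive definite one. The physical Hamiltonian is $S^{-1/2}HS^{-1/2}$, and $S=1$ unless stated otherwise. The models of Ref. [7] have $N=2$ and $|m|,|n|\le1$.

The trace per site is $\tau(A)=\int\frac{d\theta}{2\pi}\operatorname{tr}A_\theta(0,0)$. The density of states $\nu$ is the spectral measure of the physical Hamiltonian in this trace.

### B. Dual transformation

The dual chain $\hat X_k$ is obtained by letting $(Uy)_n=e^{-i(k+\beta n)}y_n$ and $(Vy)_n=y_{n-1}$. It has the same trace, with $k$ averaged in place of $\theta$.

More generally, the monomials along any basis of a rank-two sublattice $\Gamma\subset\mathbb Z^2$ again obey an irrational commutation relation, with the same trace. If $X$ is supported on $\Gamma$, all results below therefore hold with $\Gamma$ in place of $\mathbb Z^2$.

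### C. The complexified determinant

For $p=(a,b)\in\mathbb R^2$, obtain $X(p)$ from $X$ by $U\to e^aU$ and $V\to e^bV$. Define the logarithmic Fuglede–Kadison determinant

$$F_X(p)=\tau\ln|X(p)|,\qquad F_E=F_{X_E}.\tag{2}$$

It is additive over products and over the diagonal blocks of a triangular matrix. For a matrix function of one monomial it is the circle average of $\ln|\det|$. At invertible $X$ its variation is $\operatorname{Re}\tau(X^{-1}dX)$.

For real $E$ we have $F_E(-p)=F_E(p)$. For all $E$,

$$F_E(0)=\tau\ln S+\int\ln|x-E|\,d\nu(x).\tag{3}$$

We discard the energies with $F_E\equiv-\infty$, such as flat bands. By Eq. (3) they form a null set, and none occurs in Sec. IV.

## III. UNIVERSAL RESULTS

### A. Classification by lattice polygons

**Theorem 1.** *For every polynomial $X$ with $F_X\not\equiv-\infty$ there are finitely many slopes $v\in\mathbb Z^2$ and constants $c_v$ such that*

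$$F_X(p)=\max_v\,(c_v+v\cdot p).\tag{4}$$

*The operator $X(p)$ is invertible exactly on the open cells $C_v$ where $F_X$ is affine. On $C_v$ its inverse is $G_v(p)$, where $G_v=\sum_ug_v(u)U^mV^n$ is a Laurent series independent of $p$.*

The proof is in Appendix A. We keep only slopes with nonempty cells. They lie in $N$ times the convex hull of the support of $X$, since $F_X\le N\ln\|X(p)\|$. The slope at an invertible point is continuous in $X$ and integral, so it survives small perturbations.

Suppose the hopping of longest range $R$ is invertible, and let $L_i$ be the $2NR$ LEs. Appendix A also gives

$$F_E(a,0)=\text{const}-NRa+\sum_i\max(a,L_i).\tag{5}$$

Likewise, the kinks of $F_E(0,b)$ are the dual LEs.

For real $E$, let $\Delta(E)$ be the convex hull of the slopes whose cells touch $p=0$. It is a centrally symmetric lattice polygon. By Eq. (5), its width is the number of vanishing LEs, and its height is the number of vanishing dual LEs. This gives the following classification.

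| $\Delta(E)$ | Type of energy |
|---|---|
| the origin | outside the spectrum |
| vertical segment | localized: no LE vanishes |
| any other segment | extended: no LE vanishes in the dual chain, or in a sheared one |
| two-dimensional | some LE vanishes in every basis |

The last case does not by itself imply criticality. The direct sum of an extended and a localized chain has a square polygon wherever their spectra overlap. The next result separates this case from true criticality.

### B. Universal mechanism for the emergence of critical states

All vertices $v$ of $\Delta(E)$ are tied, with $c_v=F_E(0)$, and $G_{-v}=G_v^\dagger$. A Hermitian polynomial perturbation $\epsilon K$ shifts $c_v$ at first order by

$$\epsilon\operatorname{Re}\tau(KG_v)=\tfrac{\epsilon}{2}\,\tau\big(K(G_v+G_{-v})\big).\tag{6}$$

We call $E$ **hybridized** if $G_v+G_{-v}\ne G_w+G_{-w}$ for two vertices $v,w$ of $\Delta(E)$. Equivalently, some $K$ breaks the tie at first order. In the direct sum above, $G_v+G_{-v}$ is the same at all four vertices.

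**Theorem 2.** *Let $\alpha$ be any irrational number.*

*(a) At every hybridized energy there is $c>0$ such that, for small $\delta>0$,*

$$F_{E+i\delta}(0)-F_E(0)\ge c\,\delta\ln(1/\delta).\tag{7}$$

*The hybridized energies have zero Lebesgue measure. They therefore carry no absolutely continuous spectrum, for any $\theta$.*

*(b) All but countably many energies at which $\Delta(E)$ is a parallelogram with primitive edge vectors are hybridized.*

*(c) Let $\mathcal Z$ be a null set of energies at which $\Delta(E)$ has height two and the leading dual hopping is invertible. If phases $\theta$ and $-\theta$ always have the same eigenvalues, then for almost every $\theta$ no eigenvalue lies in $\mathcal Z$. If instead a $\theta$-independent unitary maps $(H_\theta,S_\theta)$ to $(H_{\theta+\pi},S_{\theta+\pi})$, this holds for every $\theta$.*

Together, (a) and (c) give purely singular continuous spectrum. Parts (b) and (c) are proved in Appendices B and C. The proof of (a) compares real and complex energies, in the spirit of Kotani theory.

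*Proof of (a).* Choose vertices $v,w$ and a Hermitian $K$ with

$$d=|\operatorname{Re}\tau(KG_v)-\operatorname{Re}\tau(KG_w)|>0.$$

If $S$ does not have this property, then $S+\epsilon K$ does. We may therefore take $K$ positive definite.

Put $f(\zeta)=\tau\ln|X_E-\zeta K|$ and fix $p_v\in C_v$. For small real $x$, the polynomial $X_E-xK$ is invertible at $p_v$ with slope $v$. A convex function lies above its tangent plane, so

$$f(x)\ge f(0)-x\operatorname{Re}\tau(KG_v)-Cx^2 .$$

The same holds for $w$. Using the better bound for each sign of $x$ gives

$$f(x)+f(-x)-2f(0)\ge d|x|-2Cx^2,\qquad |x|\le x_0.\tag{8}$$

Up to a constant, $f$ is the logarithmic potential of the density of states of $K^{-1/2}X_EK^{-1/2}$. It is thus locally integrable, grows logarithmically, and obeys the Poisson formula:

$$f(i\delta)-f(0)=\frac1\pi\int_0^\infty\frac{\delta\,[f(x)+f(-x)-2f(0)]}{x^2+\delta^2}\,dx\ \ge\ \frac d\pi\,\delta\ln\frac1\delta-C'\delta .\tag{9}$$

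Next, $\tau\ln|X_E-iP|$ increases with the positive definite operator $P$. Indeed, with $G=(X_E-iP)^{-1}$, its derivative in a direction $\dot P\ge0$ is $\tau(\dot P\,GPG^\dagger)\ge0$. Choose $\kappa$ with $K\le\kappa S$. Then $f(i\delta)\le F_{E+i\kappa\delta}(0)$, and Eq. (7) follows.

Finally, Eq. (3) gives

$$F_{E+i\delta}(0)-F_E(0)=\int_0^\infty\frac{\delta^2\,\nu([E-r,E+r])}{r(r^2+\delta^2)}\,dr .$$

This is $O(\delta)$ whenever $\nu([E-r,E+r])/r$ is bounded. By Lebesgue's differentiation theorem, that ratio is bounded for almost every $E$. Hence Eq. (7) can hold only on a null set. ∎

### C. Exact solvability and pure phases

**Theorem 3.** *Let $X_E$, or a polynomial with the same $F_E$, be supported on $\Gamma$. Let $\mathcal P$ be the convex hull of the slopes of $F_E$. The coefficients $c_v$ on each edge of $\mathcal P$ follow by Jensen's formula from an explicit one-variable edge polynomial. If the origin is the only point of $\Gamma$ in the interior of $\mathcal P$, these coefficients determine $F_E$ at every spectral energy. If, in addition, the edge polynomials do not depend on $E$, there are no MEs.*

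*Proof.* Choose a basis of $\Gamma$ in which the edge has maximal degree in $U$. For large $a$, Eq. (A1) reduces $F_E$ to a known affine function plus the circle average of $\ln|\det x_R|$. Here $x_R$ is the leading coefficient after the finite row reduction of Appendix A. Thus $\det x_R$ is the edge polynomial.

At a spectral energy, $\Delta(E)$ has a vertex $v\ne0$, and $c_{\pm v}=F_E(0)$. The planes $\pm v$ together dominate any plane of slope zero. Only boundary slopes then remain in Eq. (4). ∎

For example, a chiral chain with off-diagonal block $A$ has the same $F_E$ as $A^\dagger A-E^2$. Take

$$A=a_+U+a_-U^{-1}+m_0(V+V^{-1}).$$

Then $A^\dagger A$ is supported on $\Gamma_2=\{m+n\text{ even}\}$, within $|m|+|n|\le2$, and $E$ does not enter the edges. This proves the chiral criterion of Ref. [7] for uniform hopping.

Theorem 3 also shows that dominant GIZs are not sufficient for criticality. In the model of Ref. [7], take zero on-site matrix and

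$$\Pi_j=\mu\cos[\beta(j+\tfrac12)+\theta]\,\sigma_0+it\sigma_y,\qquad \mu\gg t>0 .$$

The diagonal elements have incommensurate zeros and dominate. In the eigenbasis of $\sigma_y$ there are two scalar chains, each with $\mathcal P=[-1,1]^2$. Jensen's formula gives

$$c_{1,0}=\ln\frac{t+\sqrt{t^2+\mu^2}}2>\ln\frac\mu2=c_{1,\pm1},$$

and $(0,1)$ is not a slope. So $\Delta(E)$ is a horizontal segment throughout the spectrum. Every state is of extended type, however small $t$ is.

## IV. MODELS

### A. Spin-1/2 chains with uniform hopping

Consider

$$H=\Pi U+\Pi^\dagger U^{-1}+D(V+V^{-1})+\Lambda,\tag{10}$$

where the matrices are $2\times2$, $D$ and $\Lambda$ are Hermitian, and $\det\Pi\det D\ne0$. Both the chain and its dual violate the solvability condition of Ref. [7].

Let $|\lambda_1|\ge|\lambda_2|$ be the eigenvalues of $D^{-1}\Pi$. The edge polynomials are $\det(z\Pi+D)$ and $\det(z\Pi^\dagger+D)$, which give

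$$c_{\pm2,0}=\ln|\det\Pi|,\qquad c_{0,\pm2}=\ln|\det D|,\qquad c_{\pm1,\pm1}=\ln|\lambda_1\det D| .\tag{11}$$

The four slopes $(\pm1,\pm1)$ occur only if $|\lambda_1|>|\lambda_2|$. The coefficients at $(\pm1,0)$ and $(0,\pm1)$ are not known in general, and we do not need them.

**Theorem 4.** *Suppose no unitary spin rotation diagonalizes $\Pi$, $D$ and $\Lambda$ simultaneously. Then, for every irrational $\alpha$, the energies at which both a real-space LE and a dual LE vanish are hybridized, with at most countably many exceptions. In particular, they have zero Lebesgue measure.*

The proof is in Appendix D. The hypothesis cannot be dropped. An extended and a localized Aubry–André chain both have spectra of positive measure, and a suitable energy shift makes their overlap have positive measure.

For two Aubry–André chains with different nonzero amplitudes, Theorem 4 applies at any nonzero rung coupling. The energies at which both exponents vanish then form a null set, as the numerics of Ref. [11] suggest.

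### B. The quasiperiodic optical Raman lattice

The Raman lattice of Ref. [7] is Eq. (10) with

$$\Pi=t_0\sigma_z+it_{\rm so}\sigma_y,\qquad D=\tfrac12M_z\operatorname{diag}(1,1-2\eta),\qquad\Lambda=0 .$$

Take $0<t_{\rm so}<t_0$, $0<\eta\le1$ and $\eta\ne1/2$. The edge polynomial is

$$(t_{\rm so}^2-t_0^2)z^2-\eta M_zt_0\,z+\tfrac14M_z^2(1-2\eta).$$

Its roots are real and have distinct moduli, and $c_{1,1}=\ln(M_z\rho/2)$ with

$$\rho=\eta t_0+\sqrt{(1-\eta)^2t_0^2+(2\eta-1)t_{\rm so}^2}.$$

The coefficient $c_{1,1}$ exceeds both $c_{2,0}$ and $c_{0,2}$ exactly when $M_-<M_z<M_+$, where

$$M_-=\frac{2(t_0^2-t_{\rm so}^2)}{\rho},\qquad M_+=\frac{2\rho}{|2\eta-1|}.\tag{12}$$

Let $\Sigma_L$, $\Sigma_E$ and $\Sigma_C$ be the sets where $\Delta(E)$ is vertical, horizontal and two-dimensional. They partition the spectrum, since $F_E$ is even in $a$ and in $b$ separately (Appendix D).

**Corollary.** *The set $\Sigma_C$ is null for all $M_z>0$. The square $\Delta(E)=[-1,1]^2$ cannot occur outside $M_-\le M_z\le M_+$. For $M_-<M_z<M_+$:*

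1. *For every irrational $\alpha$ and almost every $\theta$, the spectrum on $\Sigma_C$ is purely singular continuous.*
2. *For Diophantine $\alpha$ and almost every $\theta$, it is pure point on $\Sigma_L$ and purely absolutely continuous on $\Sigma_E$.*
3. *At every energy with the square polygon, the nonnegative LEs are $0$ and $\ln(M_z/M_-)$. The dual ones are $0$ and $\ln(M_+/M_z)$.*

*Proof.* Theorem 4 applies because $\Pi$ is not normal. The square requires $c_{1,1}\ge c_{2,0},c_{0,2}$. Inside the window, $F_E(0)\ge c_{1,1}$ forces $\Delta(E)\subset[-1,1]^2$.

The map $\psi_j\mapsto\sigma_z\psi_{-j}$ sends $\theta$ to $-\theta$, so Theorem 2(c) gives statement 1. Statement 2 is proved in Appendix E. For the square,

$$F_E=\max\big(c_{1,1}+|a|+|b|,\ c_{2,0}+2|a|,\ c_{0,2}+2|b|\big),$$

and Eq. (5) gives statement 3. ∎

At $\eta=1$, Eq. (12) reduces to the known boundaries $2(t_0\mp t_{\rm so})$ [7,18]. There Theorem 3 shows that $\Sigma_C$ is the whole spectrum inside the window.

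The mechanism also gives a testable prediction. Add a field $\epsilon\sigma_y\sin(\beta j+\theta)$, in quadrature with the potential. The two edge polynomials keep equal outer coefficients, but their middle coefficients become $-(\eta M_zt_0\pm\epsilon t_{\rm so})$. Hence $c_{1,1}\ne c_{1,-1}$ for small $\epsilon\neq0$, and the square disappears at every energy.

### C. The seven-phase model of Wei, Yao and Liu

The scalar model of Ref. [9] has three terms, each with an overall minus sign:

- next-nearest-neighbor hopping $t_2\neq0$;
- nearest-neighbor hopping $J_0\cos[\beta(j+\frac12)+\theta]$;
- potential $V_0\cos(2\beta j+2\theta+\varphi)$.

Its metric is $S=1-2g\cos(2\beta j+2\theta+\varphi)$ with $2|g|<1$. Thus $X_E$ contains the effective amplitude $V_E=V_0-2gE$. It is supported on $\Gamma_2$ within $|m|+|n|\le2$.

With $Y=e^{i\beta/2}U^{-1}V$, one edge of $-X_E$ is

$$U^2\big(t_2+\tfrac12J_0Y+\tfrac12V_Ee^{i\varphi}Y^2\big).$$

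The adjacent edge has conjugate coefficients. Theorem 3 gives, on the spectrum,

$$F_E=\max\big(\ln|t_2|+2|a|,\ \ln|V_E/2|+2|b|,\ \ln\Lambda_C+|a|+|b|\big),$$

$$\Lambda_C=\max_\pm\Big|\tfrac14J_0\pm\sqrt{\tfrac1{16}J_0^2-\tfrac12V_Et_2e^{i\varphi}}\Big| .$$

This proves the phase boundaries that Ref. [9] obtained by RG.

Where $\Lambda_C>\max(|t_2|,|V_E|/2)$, the polygon is $[-1,1]^2$, whose edges are primitive in $\Gamma_2$. Theorem 2(a,b) shows that this sector has zero measure. The unitary $\psi_j\mapsto(-1)^j\psi_j$ shifts $\theta$ by $\pi$, so Theorem 2(c) applies whenever $V_E\ne0$.

Apart from at most the single energy with $V_E=0$, the critical sector is therefore **purely singular continuous for every $\theta$, every $\varphi$ and every irrational $\alpha$**.

## V. CONCLUSION AND OUTLOOK

Critical spectrum arises when two channels are tied and a Hermitian perturbation can break the tie at first order. A critical phase can thus be viewed as a phase boundary that the structure of the model holds in place. The criterion applies to any number of components and any finite range, and it can be checked without solving the model.

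Several questions remain open. For the Raman lattice with $\eta<1$, we determine the spectral type of each set in the window (12), but not which of the three sets are nonempty at given parameters. Our exclusion of eigenvalues needs height two and a symmetry. We do not compute multifractal exponents.

## APPENDIX A: PROOF OF THEOREM 1

*Convexity.* By Brown's theorem [19], $\tau\ln|X(p)|$ is plurisubharmonic in complex $p$. Imaginary shifts of $p$ are trace-preserving automorphisms. Hence $F_X$ is convex, and finite unless it is identically $-\infty$. Where $X(p)$ is invertible, $F_X$ is pluriharmonic and therefore locally affine.

*Row reduction.* Multiply by a power of $U$ so that $X=\sum_{m=0}^Rx_m(V)U^m$, with $R\ge1$. Then $0\le\partial_aF_X\le NR$.

If $\det x_R\equiv0$, the Smith normal form gives $P\in GL_N(\mathbb C[V^{\pm1}])$ such that the first row of $Px_R$ vanishes. Replace $X$ by $\operatorname{diag}(U,1,\dots,1)PX$. This preserves the form of $X$ and its invertibility at every $p$. It adds to $F_X$ the term $a$ and an affine function of $b$ with integer slope. Since $\partial_aF_X\le NR$, the process stops. We may thus assume $\det x_R\not\equiv0$.

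Outside a finite set $\mathcal B$ of values of $b$, the matrix $x_R(e^{b+i\theta})$ is invertible for all $\theta$. Divide by it and pass to companion form. This reduces $X(p)$ to $e^aU-T$, where $T$ is an analytic transfer matrix of size $\ell=NR$.

*Splitting.* Let $L_1(b)\ge\dots\ge L_\ell(b)\ge-\infty$ be the LEs of $T$, and put $L^k=L_1+\dots+L_k$. We use two results of Ref. [14] for analytic cocycles over irrational rotations:

- Each finite $L^k$ is convex and piecewise affine in $b$.
- If $L_k>L_{k+1}$ and $L^k$ is affine near $b$, there is a continuous invariant splitting into the top $k$ directions, on which $T$ is invertible, and the remaining ones.

Suppose $L_k(b)>a>L_{k+1}(b)$ and $L^k$ is affine near $b$. For $k=0$ no splitting is needed. For $k=\ell$, Jensen's formula shows that $\det T$ has no zeros on the circle.

Complex bundles over the circle are trivial, so $T$ is conjugate to $T_u\oplus T_s$. By unique ergodicity the LEs bound growth uniformly [20]. Hence $e^{-a}U^{-1}T_s$ and $e^aT_u^{-1}U$ have spectral radius below one, and $X(p)$ is invertible. All positive powers of these two operators have zero trace. The blocks therefore contribute $(\ell-k)a$ and $L^k(b)$ to the determinant.

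Such points $p$ are dense. By continuity, for all $b\notin\mathcal B$,

$$F_X(a,b)=\int\frac{d\theta}{2\pi}\ln|\det x_R(e^{b+i\theta})|+\sum_i\max\big(a,L_i(b)\big).\tag{A1}$$

This is Deninger's formula [13], and it gives Eq. (5).

*Integer slopes.* Equation (A1) makes $\partial_aF_X$ an integer almost everywhere. Exchanging $U$ and $V$ does the same for $\partial_bF_X$. The gradient is bounded, so it takes finitely many values. A convex function is the supremum of its tangent planes over a dense set, which proves Eq. (4).

*Invertibility.* If $F_X$ is affine near $p$ and $b\notin\mathcal B$, Eq. (A1) shows that the splitting hypothesis holds. Together with the dual statement, this gives invertibility on each cell apart from finitely many points.

The remaining part of the cell is connected. There, holomorphy and covariance under imaginary shifts give the inverse as a Laurent series with fixed coefficients, and

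$$\|g_v(u)\|\le C_pe^{-p\cdot u}.\tag{A2}$$

The set of $p$ obeying such a bound is convex. So the series converges absolutely, and inverts $X(p)$, on the whole cell. ∎

## APPENDIX B: PROOF OF THEOREM 2(b)

Fix a parallelogram with vertices $\pm v,\pm w$, where $v\pm w$ are primitive. We show that every non-hybridized energy with this polygon is isolated among such energies. Suppose instead that one of them, $E_0$, is a limit of others.

Fix one point in each of the four cells. For complex $E$ near $E_0$, the polynomial $X_E$ remains invertible at these points with the same slopes. This defines holomorphic $G_s(E)$ for $s=\pm v,\pm w$, with $dc_s=-\operatorname{Re}[\tau(SG_s)\,dE]$. By the identity theorem, for all $E$ near $E_0$,

$$G_v+G_{-v}=G_w+G_{-w},\qquad c_v+c_{-v}=c_w+c_{-w}.\tag{B1}$$

Let $\Phi_E\le F_E$ be the maximum of these four planes. By Eq. (B1), its kinks form two straight lines, with gradient jumps $v-w$ and $v+w$.

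As $E\to E_0$, the convex functions $F_E$ converge wherever $X_{E_0}(p)$ is invertible, and hence locally uniformly. Pick a point near the origin on each of the four rays separating the cells of $E_0$. Near that point, the slopes of $F_E$ must be lattice points of the corresponding edge, and there are only two. So the two cells still share a boundary point there.

These four boundary points span a quadrilateral containing the origin. Its diagonals lie on the kink lines of $\Phi_E$, and $F_E=\Phi_E$ at its corners.

Consider the series

$$J=G_v-G_w=G_{-w}-G_{-v}.$$

It satisfies $X_EJ=0$. It is nonzero because $\operatorname{Re}\tau(G_s\nabla_pX_E)=s$. By Eq. (A2), its coefficients are $O(e^{-q\cdot u+\epsilon|u|})$ for every $\epsilon>0$, when $q$ is either end of the corresponding diagonal. Interpolation extends this bound to all $q$ on the diagonal.

If $X_E(q)$ were invertible at such a point, its inverse would have exponentially decaying coefficients, and $X_EJ=0$ would force $J=0$. Hence $F_E$ has a kink along the whole diagonal. The series $G_v-G_{-w}$ gives the same for the other diagonal.

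The gradient jumps of $F_E$ there are positive integer multiples of the primitive vectors $v\mp w$. Thus $F_E-\Phi_E$ is convex on the quadrilateral. It is nonnegative and vanishes at the corners, so it vanishes identically. In particular, $F_E$ has no zero slope near the origin.

For $\operatorname{Im}E>0$, however, $X_E$ deforms to the constant $-i$ through polynomials with negative definite imaginary part. All of these are invertible, so the slope at $p=0$ is zero. This is a contradiction. ∎

## APPENDIX C: PROOF OF THEOREM 2(c)

Let $X_{E,\theta}\psi=0$ with $\|\psi\|=1$ and $E\in\mathcal Z$. Put $\phi(k)=\sum_j\psi_je^{-ijk}$. For almost every $k$, the sequence

$$y_n=e^{-in\theta}\phi(k+n\beta)$$

is a nonzero solution of the dual equation, as in Refs. [3,4]. It grows subexponentially in both directions because $\phi\in L^2$. It therefore lies in the zero-exponent Oseledets space, which has dimension two.

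On solutions, the Hermitian form

$$\Omega(y,y')=i\sum_{n\ge l>m}\big[y_n^\dagger\hat X(n,m)y'_m-y_m^\dagger\hat X(m,n)y'_n\big]$$

does not depend on the cut $l$. It is nondegenerate with signature zero, since the leading dual hopping is invertible. Conservation implies that it pairs an exponent $L$ only with $-L$. Its restriction to the zero-exponent space therefore has signature $(1,1)$.

The function $\Omega(y,y)$ is invariant under $k\to k+\beta$. It thus equals its mean almost everywhere, namely

$$I(\psi)=\langle\psi,\partial_\theta X_E\,\psi\rangle .$$

Suppose $\psi'$ is an eigenvector with the same energy at a phase $\theta'$, where $\theta-\theta'\notin\beta\mathbb Z+2\pi\mathbb Z$. Let $y'$ be its dual solution. Under $k\to k+\beta$, the function $\Omega(y,y')$ is multiplied by $e^{\pm i(\theta-\theta')}$. This is not an eigenvalue of the rotation, so $\Omega(y,y')=0$. The same argument, applied to a putative ratio $y'/y$, shows that $y$ and $y'$ are independent. They span the zero-exponent space, and so

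$$I(\psi)\,I(\psi')<0.\tag{C1}$$

Under the second symmetry, take $\theta'=\theta+\pi$. Then $I(\psi')=I(\psi)$, which contradicts Eq. (C1) for every $\theta$.

Under the first symmetry, take $\theta'=-\theta$. Outside a countable set of phases, Eq. (C1) gives $I(\psi)\ne0$. Any two eigentriples $(\theta_1,E_1,\psi_1)$ and $(\theta_2,E_2,\psi_2)$ satisfy

$$(E_1-E_2)\langle\psi_2,S_{\theta_1}\psi_1\rangle=\langle\psi_2,(X_{E_2,\theta_1}-X_{E_2,\theta_2})\psi_1\rangle .$$

Near a triple with $I\ne0$, this gives $|\theta_1-\theta_2|\le C|E_1-E_2|$. The triples form a separable metric space, so countably many such neighborhoods cover them. In each one, the phases are a Lipschitz image of a subset of $\mathcal Z$. They therefore form a null set. ∎

## APPENDIX D: PROOF OF THEOREM 4

All slopes lie in $|m|+|n|\le2$. Equation (11) and $c_v=c_{-v}$ make $F_E$ even in $a$ and in $b$ separately. So $\Delta(E)$ is never an oblique segment, and both exponents vanish exactly when it is two-dimensional. There are two cases.

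*Case 1: the vertices are $(\pm m,0)$ and $(0,\pm n)$.* Unless $m=n=2$, the edges are primitive and Theorem 2(b) applies.

For $m=n=2$, expand each resolvent far inside its cell. The series $G_{2,0}$ starts with $\Pi^{-1}U^{-1}$, and $G_{-2,0}$ contains only positive powers of $U$. The series $G_{0,\pm2}$ contain no term with $V^0$. Hence $E$ is hybridized.

*Case 2: the four points $(\pm1,\pm1)$ are vertices.* Here $|\lambda_1|>|\lambda_2|$. We must show that

$$\mathcal R=G_{1,1}+G_{-1,-1}-G_{-1,1}-G_{1,-1}\ne0 .$$

Let $P_i$ and $r_i$ be the spectral projections and eigenvectors of $D^{-1}\Pi$, and put $Z=UV^{-1}$. The cell $C_{1,1}$ contains the points with $|\lambda_2|<e^{b-a}<|\lambda_1|$ and $a+b$ large. There,

$$Y=(\Pi U+DV)^{-1}=(Y_1P_1+Y_2P_2)D^{-1},$$

$$Y_1=-V^{-1}\sum_{k\ge1}(-\lambda_1Z)^{-k},\qquad Y_2=V^{-1}\sum_{l\ge0}(-\lambda_2Z)^l .$$

The Neumann series gives

$$G_{1,1}=Y-Y(\Lambda-E)Y+(\text{terms of total degree}\le-3).$$

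In the same way, each of the four series $G_v$ is supported on $v\cdot u\le-1$.

Only $G_{1,1}$ and $G_{-1,1}$ contain the monomial $V^{-1}$. Its coefficient in $G_{1,1}$ is $Q=P_2D^{-1}$. Replacing $\Pi$ by $\Pi^\dagger$ replaces $P_2$ by $D^{-1}P_2^\dagger D$, so its coefficient in $G_{-1,1}$ is $Q^\dagger$. If $Q\ne Q^\dagger$, then $\mathcal R\ne0$.

If $Q=Q^\dagger$, then $Q\propto r_2r_2^\dagger$, and $P_2r_1=0$ gives $r_2^\dagger Dr_1=0$. It follows that $r_1^\dagger\Pi r_2=r_2^\dagger\Pi r_1=0$. It also follows that $P_iD^{-1}=r_ir_i^\dagger/d_i$, where $d_i=r_i^\dagger Dr_i\ne0$.

Only $G_{1,1}$ contains the monomial $U^{-1}V^{-1}$. In $Y_1Y_2$ this monomial comes from the terms with $k=l+1$. Using $Z^{-1}V^{-1}Z=e^{-i\beta}V^{-1}$, they sum to $1/(\lambda_1-e^{-i\beta}\lambda_2)$. The $r_1r_2^\dagger$ component of this coefficient of $\mathcal R$ is therefore

$$-\frac{r_1^\dagger(\Lambda-E)r_2}{d_1d_2\,(\lambda_1-e^{-i\beta}\lambda_2)} .$$

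If it vanished at two energies, then $r_1^\dagger r_2=r_1^\dagger\Lambda r_2=0$. All three matrices would be diagonal in one orthonormal basis, contrary to hypothesis. So $\mathcal R\ne0$ except at one energy at most. Theorem 2(a) completes the proof. ∎

## APPENDIX E: THE LOCALIZED AND EXTENDED SETS

We use the following statement of Han and Schlag (Ref. [12], Theorem 1.4 and Remark 1.5). Consider a block chain with constant invertible hopping $B$ and analytic on-site matrix $W(\theta)$. Suppose an orthogonal matrix $O$ satisfies

$$OW(\theta)O^{-1}=W(-\theta)^T,\qquad OBO^{-1}=B^T.$$

Then, for Diophantine $\alpha$ and almost every $\theta$, there is Anderson localization where the smallest nonnegative LE is positive and the sum of the positive LEs has acceleration one.

In our notation, these are the energies where $\Delta(E)$ is the segment from $(0,-1)$ to $(0,1)$. The symmetry holds with $O=\sigma_z$ for the Raman chain and with $O=1$ for its dual. Inside the window (12), the chain is therefore pure point on $\Sigma_L$, and its dual is pure point on $\Sigma_E$ for almost every $k$.

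For absolute continuity we adapt the duality argument of Ref. [3]. Let $P_{k,E}$ be the dual eigenprojections, which have finite rank $r$. Let $\mu_\theta$ be the spectral measure of $H_\theta$ at site $0$, traced over spin. For Borel $A\subset\Sigma_E$,

$$\int\frac{d\theta}{2\pi}e^{il\theta}\mu_\theta(A)=\tau\big(V^l1_A(H)\big)=\int\frac{dk}{2\pi}\sum_{E\in A}\frac{\operatorname{tr}P_{k,E}(0,0)}{r}\operatorname{Tr}(V^lP_{k,E}).$$

The last step inserts $1=\sum_n\operatorname{tr}P_{k,E}(n,n)/r$ and shifts $k$ by multiples of $\beta$.

The numbers $\operatorname{Tr}(V^lP_{k,E})$ are the Fourier coefficients of an integrable density $\varrho_{k,E}(\theta)$. This density is the sum of the squared Fourier transforms of the eigenvectors. On $\Sigma_E$, the joint measure $\mu_\theta(dE)\,d\theta$ is thus a mixture of the measures $\delta_E\otimes\varrho_{k,E}(\theta)\,d\theta$.

A Lebesgue-null set of pairs $(\theta,E)$ has null $\theta$-sections for all $E$ outside a null set $\mathcal Z$. Apply Theorem 2(c) to the dual chain, whose phases $k$ and $-k$ are related by reflection and $\sigma_z$. For almost every $k$, it has no eigenvalue in $\mathcal Z\cap\Sigma_E$. So the joint measure is absolutely continuous. Hence $\mu_\theta$ is absolutely continuous on $\Sigma_E$ for almost every $\theta$, and covariance gives the same at every site. ∎
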